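\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{defin}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lema}[theo]{Lemma}

\newcommand{\Link}{\mathrm{Link}}

\begin{document}
\title{Cycle-free chessboard complexes,\\ one line at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cycle-free chessboard complex $\Omega_n$ arises in the work of
Ault and Fiedorowicz on symmetric homology of algebras. Vre\'cica
and \v Zivaljevi\'c \cite{VZ} proved that it is
$(\lfloor\frac{2n-1}{3}\rfloor-2)$-connected. We give a short,
self-contained proof of their theorem. A sphere of low dimension is
moved off the rows and columns of the board, one at a time, until it
lies in a cone.
\end{abstract}

\section{Introduction}
\label{sec:intro}

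The placements of non-taking rooks on a rectangular board form a
simplicial complex, the chessboard complex. Its connectivity is known
exactly: Bj\"orner, Lov\'asz, Vre\'cica and \v Zivaljevi\'c
\cite{BLVZ} found a lower bound, and Shareshian and Wachs \cite{SW}
showed that the bound is attained. Surveys of the subject and of its
applications can be found in \cite{Jo-book} and \cite{Wa}.

If the square $(i,j)$ is read as an arc $i\to j$, a rook placement on
the $n\times n$ board becomes a disjoint union of directed paths and
cycles. The placements consisting of paths alone form the cycle-free
chessboard complex $\Omega_n$. Ault and Fiedorowicz \cite{AF} built a
spectral sequence for the symmetric homology of algebras, whose first
page involves spaces with homology computed by certain chain
complexes $Sym_*^{(p)}$. Vre\'cica and \v Zivaljevi\'c \cite{VZ}
identified $Sym_*^{(p)}$ with the suspension of $\Omega_{p+1}$ and
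proved that $\Omega_n$ is $\mu_n$-connected, where
$$
\mu_n=\left\lfloor\frac{2n-1}{3}\right\rfloor-2 .
$$
One consequence is that the symmetric homology of a finitely
generated augmented algebra over a field is finite dimensional in
each degree \cite{AF}.

We give a new proof of this connectivity theorem
(Theorem~\ref{thm:main}), and so of the resulting bound for
$Sym_*^{(p)}$ (Corollary~\ref{cor:sym}). The only topological tools
are simplicial approximation and the extension of maps over
simplices. The same argument also recovers the bounds of \cite{VZ}
for all rectangular boards (Proposition~\ref{prop:all}), although the
main proof has no need of them.

\subsection{Earlier work}
\label{sec:earlier}

The only earlier proof known to us is the original one; recent work
on these complexes, such as \cite{CCS}, quotes the theorem from
there. That proof has four stages. Boards with one side at least
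twice the other are treated by a square-by-square filtration
\cite[Proposition~6]{VZ}. The other non-square boards are treated by
the Nerve Lemma, which requires an estimate for every multiple
intersection of a family of stars \cite[Proposition~8]{VZ}. A second
nerve argument shows that $\Omega_n$ is simply connected for $n\geq5$
\cite[Proposition~9]{VZ}. Finally, a Mayer--Vietoris sequence and the
exact sequence of a pair give the vanishing of homology, and the
Hurewicz theorem applies \cite[Theorem~10]{VZ}.

Several of our ingredients are known. The rectangular cycle-free
complexes and the description of their links come from \cite{VZ}. So
does the idea of building such a complex from a cone by adding
squares, which is used there in the first stage. For ordinary
chessboard complexes, deletion of squares and lines underlies
Ziegler's vertex decompositions \cite{Zi} and the exact sequences of
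\cite{SW} and \cite{Jo}, which go back to Bouc's work on matching
complexes \cite{Bo}. It is also a familiar device to move a sphere
into a subcomplex that lies in the star of a vertex; see
\cite[Theorem~3.8]{BFMWZ} for matching complexes of arcs.

What we add is the choice of a single chain of complexes
$X_1\subset X_2\subset\cdots$, obtained by adding rows and columns
alternately, in which every vertex link is again a term of the chain.
Induction along this chain replaces the first two stages above. One
more deletion of a column replaces the last two.

\section{Cycle-free chessboard complexes}
\label{sec:complexes}

Write $[n]=\{1,\ldots,n\}$. The square $(i,j)$ of the board
$[a]\times[b]$ lies in row $i$ and column $j$, and a {\em line} is a
row or a column. A {\em rook placement} is a set of squares with at
most one square in each line. We regard $(i,j)$ as an arc $i\to j$,
so that each component of a rook placement is a directed path or a
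directed cycle. A loop $(i,i)$ counts as a cycle.

\begin{defin}\label{def:omega}
For $a\geq b\geq0$, let $\Omega(a,b)$ be the simplicial complex whose
faces are the rook placements on $[a]\times[b]$ that contain no
directed cycle. Put $\Omega_n=\Omega(n,n)$.
\end{defin}

The vertices of $\Omega(a,b)$ are the squares $(i,j)$ with $i\neq j$.
In the notation of \cite{VZ}, this complex is $\Omega_{b,a-b}$. The
following two properties are all the combinatorics we need. Part~(a)
is contained in \cite[Proposition~4]{VZ}, and we include its proof.

\begin{prop}\label{prop:link}
Let $a\geq b\geq1$.
\begin{enumerate}
\item[{\rm (a)}] The link of every vertex of $\Omega(a,b)$ is
isomorphic to $\Omega(a-1,b-1)$.
\item[{\rm (b)}] If $a>b$, then the subcomplex $\Omega(a-1,b-1)$ is
contained in a cone in $\Omega(a,b)$, namely the star of the corner
square $(a,b)$.
\end{enumerate}
\end{prop}

\medskip\noindent
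{\bf Proof:} (a) Let $v=(i,j)$ be a vertex. Renaming row $j$ as row
$i$ gives a bijection $S\mapsto S'$ from the rook placements that
avoid row $i$ and column $j$ to the rook placements on
$([a]\setminus\{j\})\times([b]\setminus\{j\})$. As a directed graph,
$S'$ is $S\cup\{v\}$ with the arc $i\to j$ contracted. Contraction
turns a path into a shorter path and a cycle into a shorter cycle
(possibly a loop). So $S\cup\{v\}$ is cycle-free if and only if $S'$
is. Since $j\leq b$, numbering $[a]\setminus\{j\}$ in increasing
order identifies the new board with $[a-1]\times[b-1]$.

(b) A face of $\Omega(a-1,b-1)$ avoids row $a$ and column $b$, so we
may put a rook on $(a,b)$. This creates no cycle, because there is no
column $a$ and hence no arc entering $a$. \hfill$\square$

\section{Removing a line}
\label{sec:line}

For $k\geq-1$, a complex $K$ is {\em $k$-connected} if it is
non-empty and every map $S^d\to K$ with $0\leq d\leq k$ is homotopic
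to a constant map. For $k\leq-2$ the condition is vacuous.

The next lemma is the standard fact that attaching cones over
$(k-1)$-connected subcomplexes creates no new homotopy classes of
spheres in dimensions up to $k$.

\begin{lema}\label{lem:line}
Let $a\geq b\geq1$ and $k\geq0$, and suppose that $\Omega(a-1,b-1)$
is $(k-1)$-connected. Let $K'$ be the subcomplex of $K=\Omega(a,b)$
formed by the faces that avoid a given line. Then every map
$S^d\to K$ with $0\leq d\leq k$ is homotopic to a map into $K'$.
\end{lema}

\medskip\noindent
{\bf Proof:} A face has at most one vertex in the given line. Hence
$K$ is obtained from $K'$ by attaching a cone $v\ast\Link(v)$ along
$\Link(v)\subset K'$ for each vertex $v$ of the line, and these cones
are disjoint outside $K'$. Each $\Link(v)$ is $(k-1)$-connected, by
Proposition~\ref{prop:link}(a).

Let $C_v$ be the union of $\Link(v)$ and the $k$-skeleton of its
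cone. The simplices of $C_v$ outside $\Link(v)$ have dimension at
most $k$, so the identity of $\Link(v)$ extends, simplex by simplex,
to a map $C_v\to\Link(v)$. As the cone is contractible, this map is
homotopic in the cone, relative to $\Link(v)$, to the inclusion of
$C_v$. Together these homotopies move the $k$-skeleton of $K$ into
$K'$. By simplicial approximation, the given map may be assumed to
have its image in that skeleton. \hfill$\square$

\section{Complexes $X_N$}
\label{sec:chain}

For every $N\geq1$ there is exactly one pair $a>b\geq0$ with
$$
a+b=N,\qquad a-b\in\{1,2\}.
$$
Let $X_N=\Omega(a,b)$, so that $N$ counts the lines of the board. The
chain $X_1\subset X_2\subset X_3\subset\cdots$ begins
$$
\Omega(1,0)\subset\Omega(2,0)\subset\Omega(2,1)\subset\Omega(3,1)
\subset\Omega(3,2)\subset\Omega(4,2)\subset\cdots
$$
(Figure~\ref{fig:chain}). We pass from $X_N$ to $X_{N-1}$ by removing
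one line: the last row if $N$ is even, and the last column if $N$ is
odd. In particular $X_{N-2}=\Omega(a-1,b-1)$ for $N\geq3$.

\begin{figure}[hbt]
\centering
$\begin{array}{|c|c|c|c|}
\hline
\times & 5 & 7 & 9\\ \hline
3 & \times & 7 & 9\\ \hline
4 & 5 & \times & 9\\ \hline
6 & 6 & 7 & \times\\ \hline
8 & 8 & 8 & \mathbf{9}\\ \hline
\end{array}$
\caption{The board of $X_9=\Omega(5,4)$. Each vertex is labelled by
the first $N$ for which it belongs to $X_N$. The bold corner square
can be added to every face of $X_7$.}
\label{fig:chain}
\end{figure}

\begin{prop}\label{prop:chain}
The complex $X_N$ is $(\lfloor N/3\rfloor-2)$-connected for every
$N\geq1$.
\end{prop}

\medskip\noindent
{\bf Proof:} Put $k=\lfloor N/3\rfloor-2$. For $N\leq2$ there is
nothing to prove. For $3\leq N\leq5$ we have $k=-1$, and $X_N$
contains the vertex $(2,1)$.

Let $N\geq6$. By induction, both $X_{N-2}$ and $X_{N-3}$ are
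$(k-1)$-connected. Consider a map $S^d\to X_N$ with $0\leq d\leq k$.
Since $X_{N-2}$ is $(k-1)$-connected, Lemma~\ref{lem:line} moves it
into $X_{N-1}$. Since $X_{N-3}$ is $(k-1)$-connected, the same lemma,
applied to $X_{N-1}$, moves it into $X_{N-2}$. By
Proposition~\ref{prop:link}(b) its image now lies in a cone in $X_N$,
so it is homotopic to a constant map. \hfill$\square$

\section{Complexes $\Omega_n$}
\label{sec:main}

Removing the last column of the $n\times n$ board leaves a board of
our chain with $2n-1$ lines. This is where the number $2n-1$ in the
theorem comes from.

\begin{theo}[Vre\'cica and \v Zivaljevi\'c \cite{VZ}]\label{thm:main}
For every $n\geq1$, the complex $\Omega_n$ is $\mu_n$-connected,
where $\mu_n=\lfloor\frac{2n-1}{3}\rfloor-2$.
\end{theo}

\medskip\noindent
{\bf Proof:} We have $\mu_1=-2$ and $\mu_2=\mu_3=-1$, and $\Omega_n$
is non-empty for $n\geq2$. Let $n\geq4$. By induction $\Omega_{n-1}$
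is $(\mu_n-1)$-connected, because $\mu_{n-1}\geq\mu_n-1$. So
Lemma~\ref{lem:line} moves every map $S^d\to\Omega_n$ with
$0\leq d\leq\mu_n$ into $\Omega(n,n-1)=X_{2n-1}$. This subcomplex is
$\mu_n$-connected by Proposition~\ref{prop:chain}. \hfill$\square$

\bigskip
The chain complex $Sym_*^{(p)}$ is the augmented simplicial chain
complex of $\Omega_{p+1}$, shifted up by one degree (\cite{VZ}; see
also \cite{Au}). The bound needed in symmetric homology follows.

\begin{cor}\label{cor:sym}
For $p\geq1$, the suspension $\Sigma\Omega_{p+1}$ is
$\lfloor\frac23(p-1)\rfloor$-connected. In particular,
$H_i(Sym_*^{(p)})=0$ for $i\leq\frac23(p-1)$.
\end{cor}

\medskip\noindent
{\bf Proof:} Suspension raises the connectivity by at least one, and
$\mu_{p+1}+1=\lfloor\frac23(p-1)\rfloor$. \hfill$\square$

\section{Other boards and tightness}
\label{sec:other}

The proof of Theorem~\ref{thm:main} used only boards with
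$a-b\leq2$. The remaining boards yield to the same two deletions,
which gives Propositions~6 and~8 of \cite{VZ} together.

\begin{prop}\label{prop:all}
For $a>b\geq0$, the complex $\Omega(a,b)$ is $k(a,b)$-connected,
where
$$
k(a,b)=\min\left\{b,\left\lfloor\frac{a+b}{3}\right\rfloor\right\}-2.
$$
In particular, if $a\geq2b\geq2$, then $\Omega(a,b)$ is homotopy
equivalent to a wedge of $(b-1)$-spheres.
\end{prop}

\medskip\noindent
{\bf Proof:} We use induction on $b$. The case $b=0$ is vacuous, and
for $b=1$ the complex is non-empty. Proposition~\ref{prop:chain}
covers $a-b\leq2$. So let $b\geq2$ and $a-b\geq3$, and put
$k=k(a,b)\geq0$. Both $k(a-1,b-1)$ and $k(a-2,b-1)$ are at least
$k-1$. By induction and Lemma~\ref{lem:line}, a map
$S^d\to\Omega(a,b)$ with $0\leq d\leq k$ can be moved first into
$\Omega(a-1,b)$ and then into $\Omega(a-1,b-1)$. There it lies in a
cone, by Proposition~\ref{prop:link}(b).

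If $a\geq2b$, the complex is $(b-2)$-connected and has dimension
$b-1$, which gives the last assertion. \hfill$\square$

\bigskip
The bound $\mu_n$ is known to be tight for $n=3k+2$
\cite[Section~8]{VZ}, and for $2\leq n\leq8$ by the calculations in
\cite[Theorem~7]{AF}. Vre\'cica and \v Zivaljevi\'c conjectured that
it is tight for every $n\geq2$. That conjecture is recorded as open
in \cite{CCS}, and our argument does not decide it.

\end{document}
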